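\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title[Stability and partial confinement]{Half-space stability and Liouville theorems for partially confined nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the threshold and Liouville theorem of Chen, Wang, Zhang and Zhong. Its central assertion is that
$$
(-\Delta+|y|^2-d)u=u^p,\qquad (y,z)\in\R^d\times\R^{N-d},\qquad 1\le d<N,
$$
has no nonzero nonnegative $H^1$ solution for $1\le p\le (N+2)/(N-2)$. We show directly, from the convexity of the nonlinearity, that the linearized operator is nonnegative on a half-space. One test function then bounds the energy in each confined direction, and this bound contradicts the Pohozaev identity in the free directions. The proof uses no maximum principle, no monotonicity or pointwise decay of the solution, and no global estimate beyond the energy space.
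\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative solutions of
\begin{equation}\label{eq:main}
-\Delta u+|y|^2u+\lambda u=g(u),\qquad x=(y,z)\in\R^d\times\R^m,
\end{equation}
where $d,m\ge1$ and $N=d+m$. Put
$$
H:=-\Delta+|y|^2,\qquad X:=\{f\in H^1(\R^N):|y|f\in L^2(\R^N)\},
$$
with $\|f\|_X^2:=\int\bigl(|\nabla f|^2+(1+|y|^2)f^2\bigr)$. Our main concern is the zero-mass value $\lambda=-d$, and in particular the problem
\begin{equation}\label{eq:power}
(H-d)u=u^p,\qquad 0\le u\in H^1(\R^N).
\end{equation}
By a weak solution of \eqref{eq:power} we mean that $u^p\in L^1_{\rm loc}$ and the equation holds in distributions.

Solutions of \eqref{eq:main} are profiles of standing waves in a trap that acts in only some directions; see Bellazzini, Boussa\"id, Jeanjean and Visciglia \cite{BBJV}. Chen, Wang, Zhang and Zhong \cite{CWZZ} showed that $\lambda\ge-d$ is necessary for positive solutions, and proved several Liouville theorems at $\lambda=-d$. Zhong \cite{Zhong} has since applied these results to global branches of solutions.

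The difficult statement in \cite{CWZZ} is nonexistence for \eqref{eq:power} up to the Sobolev exponent. The proof there, the only earlier one we know, begins with boundedness, decay and weighted $H^2$ estimates. Moving planes then show that $u$ is strictly decreasing in $|y|$. Picone's identity converts this into stability on half-spaces, which is used to show that $e^{|y|^2/2}u$ is also decreasing. A covariance inequality next gives $2\int|y|^2u^2<d\int u^2$, and this contradicts two Pohozaev identities.

Our aim is to show that stability, the middle link of this chain, can be proved directly and is all that is needed. The argument has three steps. Write
\begin{equation}\label{eq:notation}
L:=H-d-pu^{p-1},\qquad A_i:=\partial_{y_i}+y_i,\qquad
\theta:=\frac12-\frac1{p+1},\qquad P:=\int u^{p+1}.
\end{equation}
\begin{itemize}
\item Reflect $u$ in the plane $y_1=\mu>0$ and subtract $u$. By convexity, the difference is a strict supersolution for $L$ on $\{y_1>\mu\}$, whatever its sign. So $L$ has no nonnegative Dirichlet zero mode there. Such a mode would appear at some $\mu>0$ if $L$ were not nonnegative on $\{y_1>0\}$.
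\item Testing this nonnegativity with $A_iu$ gives $\|A_iu\|_2^2<\theta P$ for each of the $d$ confined directions.
\item The Pohozaev identity in $z$ gives $\|\nabla_zu\|_2^2=m\theta P$. These energies add up to $P$. Hence $N\theta>1$, that is, $p>(N+2)/(N-2)$.
\end{itemize}

Several ingredients are borrowed. The Gaussian projection, the half-space gap, the equation for $A_iu$, and the use of the Pohozaev identity in $z$ (including the upper bound in Section \ref{sec:upper}) come from \cite{CWZZ}; we prove each of them here. Pacella \cite{Pacella} observed that, for convex nonlinearities, reflected differences are supersolutions of the linearized equation, so that stability on half-domains implies symmetry. Corollary \ref{cor:even} is her argument. Varying the plane is the idea behind the method of moving planes \cite{GNN}, although we follow the sign of a quadratic form instead of the sign of a function. Testing stability with a first-order expression in the solution is a standard device; see for example \cite{CC}.

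For functions $u\ge0$ that need not have finite energy we use the following condition.
\begin{enumerate}[label=\textbf{(B)}]
\item\label{B} $\displaystyle\int_{\R^d\times K}u\,e^{-|y|^2/2}\,\mathrm dx<\infty$ for every compact set $K\subset\R^m$.
\end{enumerate}

\begin{theorem}[Threshold and Liouville results]\label{thm:main}
Let $g\in C([0,\infty),[0,\infty))$ and $p,q\in[1,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If a positive solution $u\in C^2(\R^N)$ of \eqref{eq:main} satisfies \ref{B}, then $\lambda\ge-d$.
\item A nonnegative $u\in C^2(\R^N)$ satisfying \ref{B} vanishes identically in each of the following cases:
\begin{enumerate}[label=(ii-\arabic*)]
\item $(H-d)u\ge0$, $u\in L^q(\R^N)$ and $(m-2)q\le m$;
\item $(H-d)u\ge u^p$ and $(m-2)p\le m$.
\end{enumerate}
\item For solutions of finite energy we have the following.
\begin{enumerate}[label=(iii-\arabic*)]
\item For $m\le4$, zero is the only nonnegative solution of $(H-d)u=g(u)$ in $C^2(\R^N)\cap X$.
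\item If $(N-2)p\le N+2$ or $(m-2)p\le m$, then zero is the only weak solution of \eqref{eq:power}.
\item If $m>2$, $p>1$ and \eqref{eq:power} has a nonzero solution in $C^2(\R^N)\cap X\cap L^{p+1}(\R^N)$, then $p<(m+2)/(m-2)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains all of \cite[Theorem 1.1]{CWZZ}. In parts (i) and (ii), that paper assumes either $u\in X$ or a bound $|u|+|\nabla_yu|+|\Delta_yu|\le C_Ke^{\kappa_K|y|^2}$ on each $\R^d\times K$, with $\kappa_K<1/2$. Either assumption implies \ref{B}. The separate existence and symmetry theorems of \cite{CWZZ} for $\lambda>-d$ are neither used nor reproved here.
\end{remark}

Section \ref{sec:projection} treats the Gaussian projection and proves part (i). Section \ref{sec:liouville} proves parts (ii) and (iii). The new steps are Propositions \ref{prop:stable} and \ref{prop:energy}.

\medskip
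\noindent\textbf{Notation.}
Functions are real-valued, and integrals without a stated domain are over $\R^N$. Fix a radial $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ near the origin, and put $\chi_R:=\chi(\cdot/R)$ for $R\ge1$. The functions $(1+|x|)|\nabla\chi_R|$ and $\Delta\chi_R$ are uniformly bounded and tend to zero pointwise as $R\to\infty$.

\section{Gaussian projection and the threshold \texorpdfstring{$\lambda=-d$}{lambda=-d}}\label{sec:projection}

Let $\phi(y):=(2\pi)^{-d/2}e^{-|y|^2/2}$, a probability density on $\R^d$. For $\zeta\in C^2(\R^N)$, differentiation gives
\begin{equation}\label{eq:conjugate}
(H-d)(\phi\zeta)=\phi\,(-\Delta\zeta+2y\cdot\nabla_y\zeta).
\end{equation}
Condition \ref{B} says that $\bar u(z):=\int_{\R^d}u(y,z)\phi(y)\,\mathrm dy$ belongs to $L^1_{\rm loc}(\R^m)$.

\begin{lemma}\label{lem:projection}
Let $c\ge0$ and $p\ge1$. Suppose that $0\le u\in L^p_{\rm loc}(\R^N)$ satisfies \ref{B} and that $(H-d)u\ge cu^p$ in distributions. Then $-\Delta\bar u\ge c\bar u^{\,p}$ in $\mathcal D'(\R^m)$.
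\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\R^m)$, and test the inequality with $\phi\zeta$, where $\zeta=\chi_R(x)\psi(z)$. The function $-\Delta\zeta+2y\cdot\nabla_y\zeta$ is bounded uniformly in $R$, vanishes for $z\notin\operatorname{supp}\psi$, and tends pointwise to $-\Delta\psi$. By \eqref{eq:conjugate}, Fatou's lemma and dominated convergence,
$$
\int cu^p\phi\psi\le-\int u\phi\,\Delta\psi=-\int_{\R^m}\bar u\,\Delta\psi\,\mathrm dz.
$$
Jensen's inequality $\bar u^{\,p}\le\int_{\R^d}u^p\phi\,\mathrm dy$ finishes the proof.
\end{proof}

The next lemma is classical; see \cite[Lemma A.2]{Ikoma} and \cite[Section 8]{QS}. We recall the proof by spherical means.

\begin{lemma}\label{lem:classical}
Let $1\le q<\infty$, $(m-2)q\le m$ and $0\le v\in L^q_{\rm loc}(\R^m)$. Then $v=0$ under either of the following hypotheses, understood in distributions:
$$
\text{\rm(a)}\ \ -\Delta v\ge0\ \text{ and }\ v\in L^q(\R^m);\qquad
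\text{\rm(b)}\ \ -\Delta v\ge cv^q\ \text{ for some }c>0.
$$
\end{lemma}

\begin{proof}
Suppose $v\ne0$. By Jensen's inequality, both hypotheses survive mollification and averaging over $O(m)$. We may therefore assume that $v=v(r)$ is smooth and radial. The flux
$$
J(r):=-r^{m-1}v'(r)=\int_0^r(-\Delta v)(s)\,s^{m-1}\,\mathrm ds
$$
is nonnegative and nondecreasing. It is positive for large $r$, because a positive constant satisfies neither (a) nor (b). Since $v\ge0$, we have $v(r)\ge J(r)\int_r^\infty s^{1-m}\,\mathrm ds$. This is impossible for $m\le2$. For $m\ge3$ it reads
$$
v(r)\ge\frac{J(r)\,r^{2-m}}{m-2},
$$
so $\int_0^\infty v^qr^{m-1}\,\mathrm dr=\infty$. This excludes (a), and in case (b) it shows that $J(r)\to\infty$. As $v$ is nonincreasing, (b) also gives
$$
J(r)\ge\frac cm\,r^mv(r)^q\ge c'\,r^{m-(m-2)q}J(r)^q
$$
with $c'>0$. This fails for large $r$: if $q>1$ because $J(r)\to\infty$, and if $q=1$ because the power of $r$ is $2$.
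\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
If $\lambda<-d$, then $(H-d)u\ge cu$ with $c=-\lambda-d>0$. Lemmas \ref{lem:projection} and \ref{lem:classical}\,(b), with exponent $1$, give $\bar u=0$. This contradicts $u>0$.
\end{proof}

\section{Liouville theorems for the zero-mass equation}\label{sec:liouville}

We first collect what follows from projection alone. In each case we obtain $\bar u=0$, which forces $u=0$.

In (ii-1), Lemma \ref{lem:projection} with $c=0$ gives $-\Delta\bar u\ge0$. Also $\bar u\in L^q(\R^m)$, by Jensen's inequality and $\phi\le1$. Thus Lemma \ref{lem:classical}\,(a) applies. The case $q=2$ is (iii-1).

Part (ii-2) follows from Lemma \ref{lem:projection} with $c=1$ and Lemma \ref{lem:classical}\,(b). Since these lemmas require no smoothness, they also prove (iii-2) whenever $(m-2)p\le m$. This includes $p=1$, and it includes every $p$ when $N=2$. What remains of (iii-2) is the following statement.

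\begin{theorem}\label{thm:critical}
If $N\ge3$ and $1<p\le(N+2)/(N-2)$, then every weak solution of \eqref{eq:power} is zero.
\end{theorem}

In Sections \ref{sec:prelim}--\ref{sec:test}, $N$ and $p$ are as in Theorem \ref{thm:critical} and $u$ is a weak solution of \eqref{eq:power}. We use the notation \eqref{eq:notation}.

\subsection{Local regularity and the half-space gap}\label{sec:prelim}

On $X$ define
$$
E(f,h):=\int\bigl(\nabla f\cdot\nabla h+(|y|^2-d)fh\bigr),\qquad E(f):=E(f,f).
$$
The identity $\int2y_if\,\partial_{y_i}f=-\int f^2$ extends from $C_c^\infty(\R^N)$ to $X$ by density. Hence
\begin{equation}\label{eq:squares}
E(f)=\sum_{i=1}^d\|A_if\|_2^2+\|\nabla_zf\|_2^2\ge0,\qquad f\in X.
\end{equation}
If $f\in C^1(\R^N)$ and the distribution $(H-d)f$ is a continuous function, then testing with $\chi_R^2f$ gives
\begin{equation}\label{eq:local}
E(\chi_Rf)=\int\chi_R^2\,f\,(H-d)f+\int|\nabla\chi_R|^2f^2.
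\end{equation}

\begin{lemma}\label{lem:regular}
We have $u\in C^2(\R^N)\cap X\cap L^{p+1}(\R^N)$.
\end{lemma}

\begin{proof}
Sobolev's inequality gives $u\in L^{p+1}$ and $a:=d-|y|^2+u^{p-1}\in L^{N/2}_{\rm loc}$. The Brezis--Kato lemma (\cite{BK}; see \cite[Lemma B.3]{Struwe}) states that an $H^1_{\rm loc}$ solution of $-\Delta u=au$ with $a\in L^{N/2}_{\rm loc}$ lies in $L^r_{\rm loc}$ for all $r<\infty$. The interior $W^{2,r}$ and Schauder estimates \cite{GT} then give $u\in C^2$. Finally, \eqref{eq:local} with $f=u$ bounds $E(\chi_Ru)$, and hence $\int\chi_R^2|y|^2u^2$, uniformly in $R$. By Fatou's lemma, $u\in X$.
\end{proof}

For $\mu\ge0$ let
$$
\Sigma_\mu:=\{x\in\R^N:y_1>\mu\},\qquad
X_\mu:=\{f\in X:f=0\text{ a.e. outside }\Sigma_\mu\}.
$$
The space $C_c^\infty(\Sigma_\mu)$ is dense in $X_\mu$, as one sees by cutting off, translating in $y_1$ and mollifying.

\begin{lemma}\label{lem:gap}
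For $f\in X_0$ we have $E(f)\ge2\|f\|_2^2$, and so $\|f\|_X^2\le\frac{d+3}2E(f)$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\Sigma_0)$. The vector field $b:=(y,0)-e_1/y_1$ satisfies $|b|^2-\operatorname{div}b=|y|^2-d-2$ in $\Sigma_0$. Therefore
$$
0\le\int_{\Sigma_0}|\nabla f+bf|^2=E(f)-2\|f\|_2^2.
$$
The second claim follows from $\|f\|_X^2=E(f)+(d+1)\|f\|_2^2$.
\end{proof}

\subsection{Stability on a half-space}\label{sec:stable}

The bilinear form of $L$ is
$$
Q(f,h):=E(f,h)-p\int u^{p-1}fh,\qquad Q(f):=Q(f,f).
$$
It is continuous on $X$, because $X$ embeds in $L^{p+1}$.

For $\mu\ge0$ put
$$
u_\mu(x):=u(2\mu-y_1,y_2,\dots,y_d,z),\qquad w_\mu:=(u_\mu-u)\mathbf 1_{\Sigma_\mu}.
$$
Since $u_\mu\in X$ and $u_\mu=u$ on $\partial\Sigma_\mu$, we have $w_\mu\in X_\mu$. Subtract the equation for $u$ from its reflection and use $y_1^2-(2\mu-y_1)^2=4\mu(y_1-\mu)$. This gives
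$$
L(u_\mu-u)=F_\mu:=4\mu(y_1-\mu)u_\mu+\bigl[u_\mu^p-u^p-pu^{p-1}(u_\mu-u)\bigr].
$$
The first term of $F_\mu$ lies in $L^2$ and the bracket lies in $L^{(p+1)/p}$. So, by density,
\begin{equation}\label{eq:pair}
Q(w_\mu,f)=\int_{\Sigma_\mu}F_\mu f\qquad\text{for all }f\in X_\mu.
\end{equation}
By strict convexity of $s\mapsto s^p$, the bracket is nonnegative and vanishes only where $u_\mu=u$. At such points $F_\mu=4\mu(y_1-\mu)u$. Consequently, in $\Sigma_\mu$,
\begin{equation}\label{eq:sign}
F_\mu\ge0,\qquad\text{and}\qquad F_\mu>0\ \text{ wherever }\ w_\mu\ne0\ \text{ or }\ \mu u>0.
\end{equation}

\begin{proposition}\label{prop:stable}
$Q(f)\ge0$ for every $f\in X_0$.
\end{proposition}

\begin{proof}
Suppose not, and let
$$
I:=\{t\ge0:Q(f)<0\text{ for some }f\in X_t\}.
$$
Then $0\in I$, and the spaces $X_t$ decrease as $t$ increases. If $t\in I$, then $Q$ is negative at some element of $C_c^\infty(\Sigma_t)$, and this element lies in $X_{t+\varepsilon}$ for small $\varepsilon>0$. Hence $I=[0,\mu)$ with $0<\mu\le\infty$.

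Choose $t_k\in I$ with $t_k\uparrow\mu$, and $f_k\in X_{t_k}$ with $Q(f_k)<0$. Since $E\ge0$, we may replace $f_k$ by a multiple of $|f_k|$ so that
$$
f_k\ge0,\qquad E(f_k)<1=p\int u^{p-1}f_k^2.
$$
By Lemma \ref{lem:gap} the sequence is bounded in $X$. By Rellich's theorem, a subsequence converges weakly in $X$ and almost everywhere to some $f\ge0$, which vanishes on $\{y_1<\mu\}$. The functions $f_k^2$ are bounded in $L^{(p+1)/2}$ and converge almost everywhere, so they converge weakly to $f^2$ in that space. As $u^{p-1}$ belongs to the dual space $L^{(p+1)/(p-1)}$, and $E$ is weakly lower semicontinuous by \eqref{eq:squares}, we obtain
\begin{equation}\label{eq:limit}
E(f)\le1=p\int u^{p-1}f^2.
\end{equation}
In particular $f\ne0$. Thus $\mu<\infty$, $f\in X_\mu$ and $Q(f)\le0$.

Since $\mu\notin I$, the form $Q$ is nonnegative on $X_\mu$. So $f$ minimizes $Q$ on $X_\mu$, and $Q(h,f)=0$ for every $h\in X_\mu$. Taking $h=w_\mu$ and using \eqref{eq:pair}, we get
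$$
\int_{\Sigma_\mu}F_\mu f=0.
$$
Because $\mu>0$ and $f\ge0$, \eqref{eq:sign} now forces $uf=0$ almost everywhere. This contradicts \eqref{eq:limit}.
\end{proof}

\begin{corollary}\label{cor:even}
The solution $u$ is even in $y_1$.
\end{corollary}

\begin{proof}
Let $f:=\min\{w_0,0\}\in X_0$. Then $0\le Q(f)=Q(w_0,f)=\int_{\Sigma_0}F_0f$. By \eqref{eq:sign}, $F_0>0$ wherever $f<0$, so $f=0$. Thus $u_0\ge u$ in $\Sigma_0$. The reflection $u_0$ also solves \eqref{eq:power}, and the same conclusion for it is the reverse inequality.
\end{proof}

\subsection{An energy bound in the confined directions}\label{sec:test}

\begin{proposition}\label{prop:energy}
For $i=1,\dots,d$,
\begin{equation}\label{eq:energy}
\|A_iu\|_2^2+\frac{p-1}2\int y_i^2u^{p+1}\le\theta P.
\end{equation}
\end{proposition}

\begin{proof}
Permuting the confined variables, we may assume $i=1$. Let $v:=A_1u$, which belongs to $C^1\cap L^2$ by Lemma \ref{lem:regular}. From \eqref{eq:power} we get, in distributions,
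$$
L(\partial_{y_1}u)=-2y_1u,\qquad L(y_1u)=-2\partial_{y_1}u-(p-1)y_1u^p.
$$
Adding these gives
$$
Lv=-2v-(p-1)y_1u^p.
$$
By Corollary \ref{cor:even}, $u$ is even and $\chi_Rv$ is odd in $y_1$. Hence $\chi_Rv\mathbf 1_{\Sigma_0}\in X_0$, and Proposition \ref{prop:stable} gives $Q(\chi_Rv)=2Q(\chi_Rv\mathbf 1_{\Sigma_0})\ge0$. By \eqref{eq:local} with $f=v$, this says
$$
2\int\chi_R^2v^2+(p-1)\int\chi_R^2\,y_1u^pv\le\int|\nabla\chi_R|^2v^2.
$$
Now $y_1u^pv=y_1^2u^{p+1}+\frac{1}{p+1}\,y_1\partial_{y_1}(u^{p+1})$. After an integration by parts, the inequality becomes
$$
\int\chi_R^2\bigl(2v^2+(p-1)y_1^2u^{p+1}\bigr)
\le\frac{p-1}{p+1}\int\partial_{y_1}(y_1\chi_R^2)\,u^{p+1}+\int|\nabla\chi_R|^2v^2.
$$
As $R\to\infty$, the right side tends to $\frac{p-1}{p+1}P=2\theta P$ by dominated convergence. Fatou's lemma on the left gives \eqref{eq:energy}.
\end{proof}

\subsection{The Pohozaev identity in the free directions}

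The following is Pohozaev's identity \cite{Pohozaev} for dilations in $z$. It needs no upper bound on $p$.

\begin{lemma}\label{lem:pohozaev}
Let $p>1$, and let $u\in C^2(\R^N)\cap X\cap L^{p+1}(\R^N)$ solve \eqref{eq:power}. Then $E(u)=P$ and $\|\nabla_zu\|_2^2=m\theta P$. Consequently,
\begin{equation}\label{eq:balance}
\sum_{i=1}^d\|A_iu\|_2^2=(1-m\theta)P.
\end{equation}
\end{lemma}

\begin{proof}
Letting $R\to\infty$ in \eqref{eq:local} with $f=u$ gives $E(u)=P$. So the integrable function
$$
e:=\frac12|\nabla u|^2+\frac12(|y|^2-d)u^2-\frac{u^{p+1}}{p+1}
$$
has integral $\theta P$. Let $Z:=(0,z)$. Since the potential does not depend on $z$, the equation gives
$$
\operatorname{div}\bigl((Z\cdot\nabla u)\nabla u-eZ\bigr)=|\nabla_zu|^2-me.
$$
Multiplying by $\chi_R$ and integrating, we find
$$
\Bigl|\int\chi_R\bigl(|\nabla_zu|^2-me\bigr)\Bigr|
\le\int|x|\,|\nabla\chi_R|\bigl(|\nabla u|^2+|e|\bigr)\longrightarrow0.
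$$
Thus $\|\nabla_zu\|_2^2=m\theta P$, and \eqref{eq:balance} follows from \eqref{eq:squares}.
\end{proof}

\subsection{Proof of the critical theorem}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Suppose $u\ne0$. Then $P>0$ and $\int y_i^2u^{p+1}>0$, so Proposition \ref{prop:energy} gives $\|A_iu\|_2^2<\theta P$ for each $i$. By Lemmas \ref{lem:regular} and \ref{lem:pohozaev},
$$
(1-m\theta)P=\sum_{i=1}^d\|A_iu\|_2^2<d\theta P.
$$
Hence $N\theta>1$, which is the inequality $(N-2)p>N+2$. This contradicts the hypothesis.
\end{proof}

This completes the proof of Theorem \ref{thm:main}\,(iii-2).

\subsection{The upper bound on the exponent}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(iii-3)]
Suppose $p\ge(m+2)/(m-2)$, that is, $m\theta\ge1$. Then \eqref{eq:balance} gives $A_iu=0$ for every $i$. Since $A_iu=\phi\,\partial_{y_i}(u/\phi)$, we have $u=\phi(y)h(z)$ with $0\le h\in C^2(\R^m)$. By \eqref{eq:conjugate}, the equation becomes
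$$
-\Delta h(z)=\phi(y)^{p-1}h(z)^p.
$$
The left side is independent of $y$, while $\phi^{p-1}$ is not constant. Hence $h=0$ and $u=0$, a contradiction.
\end{proof}

\end{document}
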